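\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\Bcs}{B_{\mathbf{c},\mathbf{s}}}
\newcommand{\Mcs}{\mathcal{M}_{\mathbf{c},\mathbf{s}}}
\newcommand{\Uc}{\check{U}}
\newcommand{\Oint}{\mathcal{O}_{\mathrm{int}}}
\newcommand{\Os}{\mathcal{O}_{\mathrm{int}}^{\langle\sigma\rangle}}
\newcommand{\Ainv}{\mathcal{A}_\sigma^{\mathrm{inv}}}
\newcommand{\cH}{\mathcal{H}}
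\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Km}{\mathscr{K}}
\newcommand{\Rm}{\mathscr{R}}
\newcommand{\rib}{\mathsf{v}}

\title[Braided module categories via highest weight vectors]{Braided module categories for quantum symmetric pairs via highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gfrak$ be a finite dimensional complex semisimple Lie algebra and let $\Bcs$ be a quantum symmetric pair coideal subalgebra of $U_q(\gfrak)$. Kolb proved that the finite dimensional $\Bcs$-modules form a braided module category. We derive this theorem directly from the defining relations of $\Bcs$. The K-matrix is prescribed on highest weight vectors, and its properties follow by comparing weights. Neither the bar involution nor the quasi K-matrix is needed. As an application we recover Kolb's basis of the center of $\Bcs$.
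\end{abstract}

\maketitle

\section{Introduction}
Let $\gfrak$ be a finite dimensional complex semisimple Lie algebra, and let $\Oint$ be the braided monoidal category of finite dimensional $U_q(\gfrak)$-modules of type 1. To each Satake diagram $(X,\tau)$, G.~Letzter \cite{Let99} attached right coideal subalgebras $\Bcs$ which quantize the corresponding symmetric subalgebra of $\gfrak$. By the coideal property, $\Oint$ acts on the category $\Mcs$ of finite dimensional $\Bcs$-modules. Let $\tau_0$ be the diagram automorphism induced by the longest Weyl group element, put $\sigma=\tau\tau_0$, and let $\Os$ be the equivariantization of $\Oint$. We give a short proof of the main result of S.~Kolb's paper \cite{Kol20}.

\medskip

\noindent{\bf Theorem I} (Corollary \ref{cor:main}) \textit{The module category $\Mcs$ over $\Os$ is braided.}

\medskip

We obtain the same braiding as \cite{Kol20}, over the same ground field. The conditions imposed there on $\mathbf c,\mathbf s$ for the sake of the bar involution and of $\sigma$-invariance are not needed.

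The known proofs pass through the quasi K-matrix of H.~Bao and W.~Wang \cite{BW18a}. The proof in \cite{Kol20} imports the bar involution \cite{BK15}, the recursive construction of the quasi K-matrix, and the calculation of its coproduct \cite{BK19}. These give a 1-tensor K-matrix $\cK$. A second recursion and a factorization then show that $\Km=\Rm_{21}(1\ot\cK)\Rm$ has its first leg in $\Bcs$. A.~Appel and B.~Vlaar removed the bar involution and the parameter constraints from the first recursion \cite{AV22}, and they locate the first leg of $\Km$ by a classical limit and a maximality theorem \cite{AV25}. Kolb and M.~Yakimov \cite{KY26} construct the tensor quasi K-matrix by proving that a certain star product is short. The last three papers also treat Kac-Moody algebras, which we do not.

Our proof uses standard facts about $U_q(\gfrak)$, the coideal property, and the fact that the generators $B_i$ of $\Bcs$ satisfy the relations of the $F_i$ up to lower order terms. It assumes no result on K-matrices. Highest weight vectors $v$ generate each object of $\Oint$ over $\Bcs$, and we argue in three steps.
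\begin{enumerate}
\item For an explicit operator $g$, the vector $gv$ satisfies the defining relations of $v$ over $\Bcs$. So $v\mapsto gv$ extends to a $\Bcs$-linear map. This map is $\cK^{-1}$.
\item A $\Bcs$-linear map which raises weights is zero. So it suffices to check the formula for $\Delta(\cK)$ on leading terms.
\item The vector $\Km^{-1}(1\ot v)$ visibly has its first leg in $\Bcs$. As $\Km$ commutes with $\Delta(\Bcs)$, this property spreads to all vectors.
\end{enumerate}

Several ingredients are borrowed. The presentation of a simple module used in step (1) is due to B.~Kostant \cite{Kos04} for Lie algebras and to H.~Watanabe in the quantum case, see \cite{Wat24} and the account in \cite{KM26}. We prove what we need of it in Lemmas \ref{lem:dim} and \ref{lem:poly}. The operator $g$ comes from \cite{BW18a,BK19}. That the K-matrix exchanges extremal weight vectors is known as a consequence of its construction, see \cite{BW18b}, and uniqueness statements similar to (2) accompany the quasi K-matrix in \cite{BK19,AV22}. The formula for $\Km$ and its formal properties are those of \cite{Enr07,Kol20}. What appears to be new is to construct $\cK$ from the presentation, and the argument in step (3).

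A calculation similar to that in step (3) also gives the application in \cite{Kol20} to the center $Z(\Bcs)$, which was first determined in \cite{KL08}. Let $\Ainv$ be the algebra spanned by the quantum traces of the objects of $\Os$, and let $\rib$ be the ribbon element.

\medskip

\noindent{\bf Theorem II} (Theorem \ref{thm:center}) \textit{Contraction with the second leg of $(1\ot\rib)\Km$ is a surjective algebra homomorphism $\Ainv\to Z(\Bcs)$. It maps the quantum traces of the simple modules $V(\lambda)_+$ with $\sigma(\lambda)=\lambda$ to a basis.}

\medskip

Section \ref{sec:BMC} recalls the axioms to be verified. Theorem I is proved in Section \ref{sec:K}. Section \ref{sec:center} contains the application to the center and is not needed for Theorem I.

\section{Braided module categories}\label{sec:BMC}
We suppress associativity constraints and use leg notation. In particular $x_1=x\ot1$ and $x_2=1\ot x$ for an operator $x$.

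\begin{defi}[{\cite[5.1]{Bro13}}]
A right module category $(\cM,\boxtimes)$ over a braided monoidal category $(\cV,\ot,c)$ is braided if it carries a natural automorphism $e$ of $\boxtimes$ such that, for all $M$ in $\cM$ and $V,W$ in $\cV$,
\begin{align}
e_{M\boxtimes V,W}&=(\id_M\boxtimes c_{W,V})(e_{M,W}\boxtimes\id_V)(\id_M\boxtimes c_{V,W}),\label{eq:e1}\\
e_{M,V\ot W}&=e_{M\boxtimes V,W}\,(e_{M,V}\boxtimes\id_W).\label{eq:e2}
\end{align}
\end{defi}

Suppose that $\cV$ consists of finite dimensional modules over a Hopf algebra, that $c=\mathrm{flip}\circ\Rm$, and that $B$ is a right coideal subalgebra. A \emph{2-tensor universal K-matrix} for $B$ is a family of invertible elements $\Km_V$ of $B\ot\End(V)$, natural in $V$, which satisfies
\begin{enumerate}
\item[(K1)] $\Km_V\Delta(b)=\Delta(b)\Km_V$ for all $b\in B$,
\item[(K2)] $(\Delta\ot\id)(\Km_W)=\Rm_{32}\,(\Km_W)_{13}\,\Rm_{23}$,
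\item[(K3)] $\Km_{V\ot W}=(\Delta\ot\id)(\Km_W)\,(\Km_V)_{12}$.
\end{enumerate}
The last two identities are read in $B\ot\End(V\ot W)$. Given such a family and a $B$-module $M$, let $e_{M,V}$ be the action of $\Km_V$ on $M\ot V$. This map is invertible and natural, and it is $B$-linear by (K1). Conditions (K2) and (K3) turn into \eqref{eq:e1} and \eqref{eq:e2}. Hence a 2-tensor universal K-matrix makes the finite dimensional $B$-modules a braided module category over $\cV$.

\section{The universal K-matrix for quantum symmetric pairs}\label{sec:K}
\subsection{Quantum group notation}\label{sec:notation}
Our conventions are those of \cite{Lus94,Kol20}. Let $\alpha_i$, $i\in I$, be the simple roots, $(a_{ij})$ the Cartan matrix, $Q\subseteq P$ the root and weight lattices, and $P^+$ the set of dominant weights. For $Y\subseteq I$ put $Q_Y^+=\sum_{i\in Y}\mathbb N_0\alpha_i$, and let $w_Y$ be the longest element of the corresponding parabolic subgroup of the Weyl group. We write $Q^+=Q_I^+$ and $w_0=w_I$, and $\mu\le\nu$ means $\nu-\mu\in Q^+$.

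The ground field $\F$ contains $\mathbb K(q^{1/d})$, where $\mathbb K$ has characteristic zero, $q$ is an indeterminate, and $(P,P)\subseteq\frac1d\mathbb Z$. The algebra $U=U_q(\gfrak)$ has generators $E_i,F_i,K_i^{\pm1}$, the usual subalgebras $U^\pm$, and the coproduct
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\qquad\Delta(K_i)=K_i\ot K_i.
\]
Adjoining all $K_\mu$ with $\mu\in P$ gives the simply connected form $\Uc=U^+\Uc^0U^-$. The objects of $\Oint$ separate the elements of $\Uc$. For $\lambda\in P^+$ put $\lambda_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. By \cite[Theorem 5.15]{Jan96} the simple module of highest weight $\lambda$ satisfies
\begin{equation}\label{eq:Vlambda}
V(\lambda)\cong U^-\Big/\sum_{i\in I}U^-F_i^{\lambda_i+1}\qquad\text{as a $U^-$-module.}
\end{equation}

An operator on $V\in\Oint$ has weight $\beta$ if it maps each $V_\mu$ to $V_{\mu+\beta}$. We call an operator \emph{raising} if it is a sum of operators of weights $\beta>0$. Raising operators are nilpotent, and they form an algebra which is stable under multiplication by operators of weight zero. On tensor products these terms refer to the total weight. If $x=(x_V)$ is an operator which is natural in $V$, then $\Delta(x)$ denotes the family $(x_{V\ot W})$.

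The quasi R-matrix is $R=\sum_{\beta\in Q^+}R_\beta$. Here $R_0=1\ot1$ and $R_\beta=\sum_k f_{\beta,k}\ot e_{\beta,k}$ for suitable bases $\{f_{\beta,k}\}$ of $U^-_{-\beta}$ and $\{e_{\beta,k}\}$ of $U^+_\beta$. Let $\kappa$ act on $V_\mu\ot W_\nu$ by $q^{(\mu,\nu)}$. The braiding of $\Oint$ is given by $\Rm=R_{21}\kappa^{-1}$, and
\begin{equation}\label{eq:R}
\Rm\Delta(x)=\Delta^\op(x)\Rm,\qquad(\Delta\ot\id)(\Rm)=\Rm_{13}\Rm_{23},\qquad(\id\ot\Delta)(\Rm)=\Rm_{13}\Rm_{12},
\end{equation}
see \cite[Chapters 4 and 32]{Lus94}. If the second leg of $\Rm$ or $\Rm_{21}$ acts on $V$, we obtain an invertible element of $\Uc\ot\End(V)$.

Let $T_w$ be the braid group operators built from $T_i=T''_{i,1}$. We write $T_w(x)=T_wxT_w^{-1}$. The operator $T_w$ maps $V_\mu$ to $V_{w\mu}$, and $T_w(E_i)\in U^+$ if $w\alpha_i>0$. For $i\in Y\subseteq I$ and $\alpha_{i'}=-w_Y\alpha_i$ one has
\begin{gather}
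T_{w_Y}(E_i)=-F_{i'}K_{i'},\qquad T_{w_Y}(F_i)=-K_{i'}^{-1}E_{i'},\qquad T_{w_Y}T_i=T_{i'}T_{w_Y},\label{eq:T}\\
\Delta(T_{w_Y})=(T_{w_Y}\ot T_{w_Y})R_Y^{-1},\qquad\text{where } R_Y=\textstyle\sum_{\beta\in Q_Y^+}R_\beta.\label{eq:DeltaT}
\end{gather}
These formulas are standard. The last one goes back to \cite{KR90}, and all are collected in the present conventions in \cite[Section 3]{BK19}.

\subsection{Quantum symmetric pairs}
Let $(X,\tau)$ be an admissible pair \cite[Definition 2.3]{Kol14}. In particular, $\tau$ is an involutive diagram automorphism which agrees with $-w_X$ on $X$. The involutive isometry $\Theta=-w_X\tau$ of $P$ fixes $\alpha_j$ for $j\in X$, while $-\Theta\alpha_i$ is a root in $\alpha_{\tau(i)}+Q_X^+$ for $i\notin X$. Hence all $\beta\in Q^+$ satisfy $\beta-\Theta\beta\ge0$, and
\begin{equation}\label{eq:Theta}
\beta=\Theta\beta\iff\Theta\beta\ge0\iff\beta\in Q_X^+.
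\end{equation}
Let $P^\Theta$ be the lattice of $\Theta$-fixed weights. Let $\cH$ be the algebra generated by the $E_j$ with $j\in X$ and the $K_\mu$ with $\mu\in P^\Theta$.

Fix parameters $\mathbf c\in\mathcal C$ and $\mathbf s\in\mathcal S$ as in \cite[Definition 3.5]{Kol20}, see also \cite[Section 5]{Kol14}. In particular, $s_i=0$ unless $\Theta\alpha_i=-\alpha_i$. The algebra $B=\Bcs$ is generated by $\cH$ and the elements
\[
B_j=F_j\quad(j\in X),\qquad B_i=F_i-\gamma_iT_{w_X}(E_{\tau(i)})K_i^{-1}+s_iK_i^{-1}\quad(i\notin X).
\]
Here $\gamma_i\neq0$ is the product of $c_i$ and the fixed constant denoted by $s(\tau(i))$ in \cite{BK19,Kol20}. Put $\gamma_j=1$ for $j\in X$. Note that
\begin{equation}\label{eq:BF}
B_i-F_i\in U^+\Uc^0\qquad\text{for all $i\in I$.}
\end{equation}
For a word $J=(j_1,\dots,j_n)$ in $I$ write $|J|=n$, $\alpha_J=\sum_k\alpha_{j_k}$ and $B_J=B_{j_1}\cdots B_{j_n}$, and define $F_J$ likewise. Let $S_{ij}$ be the quantum Serre polynomial, which has degree $2-a_{ij}$. The following basic theorem is the only result on quantum symmetric pairs used in this section.

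\begin{thm}[{\cite[Section 7]{Let03}, \cite[Sections 5 and 7]{Kol14}}]\label{thm:rel}
One has $\Delta(B)\subseteq B\ot\Uc$. For $i\in I$, $j\in X$ and $\mu\in P^\Theta$ one has
\begin{equation}\label{eq:rel1}
K_\mu B_i=q^{-(\mu,\alpha_i)}B_iK_\mu,\qquad E_jB_i-B_iE_j=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}}.
\end{equation}
For all $i\ne j$ in $I$ one has
\begin{equation}\label{eq:rel2}
S_{ij}(B_i,B_j)\in\sum_{|J|<2-a_{ij}}\cH B_J.
\end{equation}
\end{thm}

Define $\tau_0$ by $w_0\alpha_i=-\alpha_{\tau_0(i)}$ and put $\sigma=\tau\tau_0$. The objects of $\Os$ are the modules over the Hopf algebra $U\rtimes\F\langle\sigma\rangle$ which restrict to objects of $\Oint$. As $\Rm$ commutes with $\Delta(\sigma)=\sigma\ot\sigma$, it defines a braiding on $\Os$. Every object of $\Oint$ is a direct summand of the restriction of an object of $\Os$.

Finally, fix a function $\xi:P\to\F^\times$ such that
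\begin{equation}\label{eq:xi}
\xi(\mu+\nu)=\xi(\mu)\xi(\nu)q^{-(\mu+\Theta\mu,\nu)},\qquad\xi(-\alpha_i)=\gamma_i^{-1}q^{-(\alpha_i,\alpha_i)}\quad(i\in I).
\end{equation}
To find $\xi$, multiply $q^{-(\mu+\Theta\mu,\mu)/2}$ by a character of $P$ with prescribed restriction to $Q$. In general this requires a finite extension of $\mathbb K(q^{1/d})$. The function $\xi$ chosen in \cite[Section 3.3]{Kol20} satisfies \eqref{eq:xi}, so we assume nothing more than that paper does. We let $\xi$ act on $V_\mu$ by $\xi(\mu)$.

\subsection{The leading term}
Consider the natural operator
\[
g=\sigma\,T_{w_0}T_{w_X}\xi^{-1}
\]
on $\Os$. Let $\kappa^\Theta$ act on $V_\mu\ot W_\nu$ by $q^{(\mu,\Theta\nu)}$.

\begin{lem}\label{lem:g}
The operator $g$ has the following properties.
\begin{enumerate}
\item $gV_\mu=V_{\Theta\mu}$ and $g\Uc g^{-1}=\Uc$.
\item $gF_jg^{-1}=F_j$ for $j\in X$, and $B_i=F_i+gF_ig^{-1}+s_iK_i^{-1}$ for $i\notin X$.
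\item $\Delta(g)=(g\ot g)\,\kappa^\Theta R_{X,21}^{-1}\,\Rm_{21}^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $T=\sigma T_{w_0}$, which acts on weights by $-\tau$. By \eqref{eq:T} we have $TF_iT^{-1}=-K_{\tau(i)}^{-1}E_{\tau(i)}$ and $TT_iT^{-1}=T_{\tau(i)}$, so $T$ commutes with $T_{w_X}$. By \eqref{eq:xi} we have
\[
\xi^{-1}F_i\,\xi=\gamma_iq^{(\alpha_i,\alpha_i)}F_iK_{-\alpha_i-\Theta\alpha_i},\qquad\xi^{-1}E_i\,\xi\in\F^\times E_iK_{\alpha_i+\Theta\alpha_i}.
\]
This gives (1) and, for all $i\in I$,
\[
gF_ig^{-1}=-\gamma_iq^{(\alpha_i,\alpha_i)}K_{\Theta\alpha_i}T_{w_X}(E_{\tau(i)})K_{-\alpha_i-\Theta\alpha_i}=-\gamma_iT_{w_X}(E_{\tau(i)})K_i^{-1}.
\]
For $i\in X$ the right hand side equals $F_i$ by \eqref{eq:T}. This proves (2).

By \eqref{eq:DeltaT} we have $\Delta(T)=(T\ot T)\kappa^{-1}\Rm_{21}^{-1}$. The operator $\Delta(\xi^{-1})=(\xi^{-1}\ot\xi^{-1})\kappa\kappa^\Theta$ depends only on the total weight, so it commutes with $R_{X,21}$. Hence \eqref{eq:R} and \eqref{eq:DeltaT} give
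\begin{align*}
\Delta(g)&=(T\ot T)\,\kappa^{-1}\Delta^\op(T_{w_X}\xi^{-1})\,\Rm_{21}^{-1}\\
&=(T\ot T)\,\kappa^{-1}(T_{w_X}\xi^{-1}\ot T_{w_X}\xi^{-1})\,\kappa\kappa^\Theta R_{X,21}^{-1}\,\Rm_{21}^{-1}.
\end{align*}
The factors $\kappa^{-1}$ and $\kappa$ cancel because the bilinear form is invariant under $w_X$.
\end{proof}

Let $v\in V\in\Os$ be a highest weight vector for $U$, and let $x\in\Uc$ have weight $\beta$. As $xgv=g(g^{-1}xg)v$, part (1) of the lemma gives
\begin{equation}\label{eq:kill}
xv=0\ \text{ unless }\beta\le0,\qquad xgv=0\ \text{ unless }\Theta\beta\le0.
\end{equation}

\subsection{The 1-tensor universal K-matrix}\label{sec:1K}
The next three lemmas show that a $B$-linear map with leading term $g$ is unique and that $gv$ satisfies the defining relations of $v$.

\begin{lem}\label{lem:unique}
A raising $B$-module endomorphism $\phi$ of $V\in\Oint$ is zero.
\end{lem}
\begin{proof}
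Otherwise let $\phi_\beta$ be a nonzero weight component of $\phi$ with $\beta$ minimal. By \eqref{eq:BF}, the component of weight $\beta-\alpha_i$ of the equation $[B_i,\phi]=0$ is $[F_i,\phi_\beta]=0$. As $\ad(F_i)(\phi_\beta)=[F_i,\phi_\beta]K_i$, we see that $\phi_\beta$ is a lowest weight vector of the finite dimensional $U$-module $\End(V)$. Thus $(\beta,\alpha_i)\le0$ for all $i$. Since $\beta>0$, this gives $(\beta,\beta)\le0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:dim}
Let $\lambda\in P^+$, and let $u$ be a vector in a $B$-module with $\cH u\subseteq\F u$. Suppose that for each $i\in I$ there is a monic polynomial $p_i$ of degree $\lambda_i+1$ with $p_i(B_i)u=0$. Then $\dim Bu\le\dim V(\lambda)$.
\end{lem}
\begin{proof}
Let $N_k$ be the span of the $B_Ju$ with $|J|\le k$. By \eqref{eq:rel1} each $N_k$ is stable under $\cH$, so $Bu=\bigcup_kN_k$. The $B_i$ induce operators of degree one on $\bigoplus_kN_k/N_{k-1}$, and by \eqref{eq:rel2} these operators satisfy the quantum Serre relations. So the graded space is a $U^-$-module generated by the class of $u$. This class is killed by $F_i^{\lambda_i+1}$, because $B_i^{\lambda_i+1}u\in N_{\lambda_i}$. Now apply \eqref{eq:Vlambda}.
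\end{proof}

\begin{lem}\label{lem:poly}
Let $v\in V\in\Os$ be a highest weight vector of weight $\lambda$. Then $u=(v,gv)\in V\oplus V$ satisfies the hypotheses of Lemma \ref{lem:dim}.
\end{lem}
\begin{proof}
By \eqref{eq:kill} we have $E_ju=0$ for $j\in X$, and $K_\mu u=q^{(\mu,\lambda)}u$ for $\mu\in P^\Theta$. It remains to find the $p_i$. If $i\in X$, then $B_i=F_i$ commutes with $g$ and we take $p_i(t)=t^{\lambda_i+1}$.

Suppose that $i\notin X$ and $\Theta\alpha_i\neq-\alpha_i$, so that $B_i=F_i+gF_ig^{-1}$. A product of $a$ factors $F_i$ and $b$ factors $gF_ig^{-1}$ has weight $-a\alpha_i-b\Theta\alpha_i$. The positive root $-\Theta\alpha_i$ involves a simple root other than $\alpha_i$. So by \eqref{eq:kill} the product kills $v$ unless $b=0$, and it kills $gv$ unless $a=0$. Hence $B_i^nu=(F_i^nv,gF_i^nv)$ for all $n$, and again $p_i(t)=t^{\lambda_i+1}$ works.

Suppose that $\Theta\alpha_i=-\alpha_i$. Then $T_{w_X}(E_{\tau(i)})\in U^+_{\alpha_i}=\F E_i$, so $B_i$ lies in the copy of $U_{q_i}(\mathfrak{sl}_2)$ attached to $i$. For this subalgebra, $v$ has highest weight $\lambda_i$, and $gv$ has lowest weight $-\lambda_i$ by \eqref{eq:kill}. So each of them generates a copy of the simple module of dimension $\lambda_i+1$. Take for $p_i$ the characteristic polynomial of $B_i$ on that module.
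\end{proof}

\begin{prop}\label{prop:L}
Each $V\in\Os$ has a unique $B$-module automorphism $\cL_V$ such that $g^{-1}\cL_V-1$ is raising. It is natural in $V$, and $\cL_Vv=gv$ for all highest weight vectors $v$.
\end{prop}
\begin{proof}
Let $v\in V$ be a highest weight vector of weight $\lambda$, and put $B_i'=g^{-1}B_ig$. By Lemma \ref{lem:g}, all weights occurring in $B_i-F_i$ and in $B_i'-F_i$ lie in $Q^+$. Therefore
\begin{equation}\label{eq:tri}
B_Jv\equiv F_Jv\equiv B_J'v\qquad\text{modulo }\textstyle\bigoplus_{\nu>\lambda-\alpha_J}V_\nu.
\end{equation}
By descending induction on $\mu$, the weight space $(Uv)_\mu$ lies in the span of the $B_Jv$ with $\lambda-\alpha_J\ge\mu$. In particular $Bv=Uv\cong V(\lambda)$.

The first projection therefore maps $B(v,gv)\subseteq V\oplus V$ onto $Uv$. By Lemmas \ref{lem:dim} and \ref{lem:poly} it does so bijectively. Thus $B(v,gv)$ is the graph of a $B$-linear map $\cL:Uv\to V$ with $\cL v=gv$. We have $(g^{-1}\cL-1)B_Jv=B_J'v-B_Jv$, so by \eqref{eq:tri} the map $g^{-1}\cL-1$ sends $(Uv)_\mu$ into $\bigoplus_{\nu>\mu}V_\nu$.

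Decompose $V$ into simple $U$-modules and let $\cL_V$ be the sum of these maps. Then $g^{-1}\cL_V-1$ is raising, so $\cL_V$ is invertible. By linearity $\cL_V$ agrees with $g$ on all highest weight vectors. These generate $V$ over $B$, so $\cL_V$ is natural because $g$ is. If $\cL'$ is another automorphism as in the statement, then $\cL_V^{-1}\cL'-1$ is raising and $B$-linear, hence zero by Lemma \ref{lem:unique}.
\end{proof}

We call $\cK=\cL^{-1}$ the \emph{1-tensor universal K-matrix} for $B$. By the coideal property, $\cK_1$ commutes with $\Delta(B)$ and $\cK_2$ commutes with $\Delta^\op(B)$. By \eqref{eq:R} the element
\[
\Km=\Rm_{21}\,\cK_2\,\Rm
\]
therefore commutes with $\Delta(B)$.

\begin{prop}\label{prop:DeltaK}
One has $\Delta(\cK)=\Km\,\cK_1$.
\end{prop}
\begin{proof}
Write $\cL=g\Upsilon$, where $\Upsilon-1$ is raising. On $V\ot W$ consider the $B$-linear map
\[
(\Km\cK_1)^{-1}=\cL_1\Rm^{-1}\cL_2\Rm_{21}^{-1}=(g\ot g)\,\Upsilon_1\,\kappa^\Theta\,(g_2^{-1}R_{21}g_2)^{-1}\,\Upsilon_2\,\Rm_{21}^{-1}.
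\]
The summand $g_2^{-1}R_{\beta,21}g_2$ has weight $\beta-\Theta\beta$. By \eqref{eq:Theta} it is raising unless $\beta\in Q_X^+$, in which case it equals $R_{\beta,21}$ by Lemma \ref{lem:g}(2). Hence Lemma \ref{lem:g}(3) gives
\[
(\Km\cK_1)^{-1}=(g\ot g)\big(\kappa^\Theta R_{X,21}^{-1}\Rm_{21}^{-1}+\text{raising}\big)=\Delta(g)(1+\text{raising}).
\]
By the uniqueness in Proposition \ref{prop:L}, this map is $\cL_{V\ot W}$.
\end{proof}

\subsection{The 2-tensor universal K-matrix}\label{sec:2K}
For $V\in\Os$ we regard $\Km_V=\Rm_{21}(1\ot\cK_V)\Rm$ as an invertible element of $\Uc\ot\End(V)$. It acts on $\Uc\ot V$ and commutes with right multiplication on $\Uc$. An element of $\Uc\ot\End(V)$ lies in $B\ot\End(V)$ if and only if it maps $1\ot V$ into $B\ot V$.

\begin{thm}\label{thm:K}
The elements $\Km_V^{\pm1}$ lie in $B\ot\End(V)$, and the family $(\Km_V)$ is a 2-tensor universal K-matrix for $B$.
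\end{thm}
\begin{proof}
Naturality is clear and (K1) was noted above. By \eqref{eq:R} we have $(\Delta\ot\id)(\Km)=\Rm_{32}\Rm_{31}\cK_3\Rm_{13}\Rm_{23}$, which is (K2). To check (K3), let the first leg act on an object $V'$ of $\Os$. By Proposition \ref{prop:DeltaK}, both sides then act as $\cK_{V'\ot V\ot W}(\cK_{V'}^{-1}\ot1\ot1)$. It remains to prove the first assertion. Put
\[
D=\{w\in V\mid\Km_V^{-1}(1\ot w)\in B\ot V\}.
\]

Let $v$ be a highest weight vector of weight $\lambda$. Then $\Rm_{21}^{-1}(1\ot v)=K_\lambda\ot v$ and $\cL v=gv$. By \eqref{eq:kill} and \eqref{eq:Theta} we have $U^-_{-\beta}\,gv=0$ unless $\beta\in Q_X^+$. Hence
\[
\Km_V^{-1}(1\ot v)=\kappa R_{21}^{-1}(K_\lambda\ot gv)\in\sum_{\beta\in Q_X^+}K_{\Theta\lambda-\beta}\,U^+_\beta K_\lambda\ot V\subseteq\cH\ot V,
\]
because $\lambda+\Theta\lambda-\beta\in P^\Theta$. So $v\in D$.

Now assume that $V_\nu\subseteq D$ for all $\nu>\mu$, and let $w\in V_{\mu+\alpha_i}$. By \eqref{eq:BF} and the coideal property we have $\Delta(B_i)-1\ot F_i\in B\ot U^+\Uc^0$. Thus $\Delta(B_i)(1\ot w)=1\ot F_iw+\sum_kb_k\ot w_k$ with $b_k\in B$ and $w_k\in D$. By (K1),
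\[
\Km_V^{-1}(1\ot F_iw)=\Delta(B_i)\,\Km_V^{-1}(1\ot w)-\sum_k\big(\Km_V^{-1}(1\ot w_k)\big)\,b_k\in B\ot V.
\]
The space $V_\mu$ is spanned by highest weight vectors and such vectors $F_iw$. By descending induction $D=V$, that is, $\Km_V^{-1}\in B\ot\End(V)$.

Finally, let $t=\sum_kv_k\ot v_k^*\in V\ot V^*$ be the canonical invariant element. On the trivial module $\Km$ equals $1$, so $\Km_{V\ot V^*}$ fixes $1\ot t$ by naturality. Hence (K3) gives
\[
\sum_k\Km_V(1\ot v_k)\ot v_k^*=(\Delta\ot\id)(\Km_{V^*}^{-1})(1\ot t)\in B\ot V\ot V^*.
\]
Therefore $\Km_V\in B\ot\End(V)$.
\end{proof}

By the discussion in Section \ref{sec:BMC}, this proves Theorem I.

\begin{cor}\label{cor:main}
The action of $\Km_V$ on $M\ot V$ makes $\Mcs$ a braided module category over $\Os$.
\end{cor}

\begin{rema}
For the parameters allowed in \cite{Kol20}, the 1-tensor K-matrix used there is $\mathfrak Xg^{-1}$, where $\mathfrak X$ is the quasi K-matrix. It commutes with $B$, and $\mathfrak X-1$ is raising. By Proposition \ref{prop:L} it equals $\cK$, so the two braidings coincide. Section \ref{sec:1K} thus replaces the results which \cite{Kol20} imports from \cite{BK15,BK19}, and the proof of Theorem \ref{thm:K} replaces \cite[Sections 3.4--3.7]{Kol20}.
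\end{rema}

\section{The center of $\Bcs$}\label{sec:center}
We follow \cite{Kol20} in constructing central elements as quantum traces of $\Km$. The proof that they span the center is different. It uses the link between central elements and K-matrices which underlies \cite{Kol08,KS09}.

\subsection{The locally finite part}
We use Sweedler notation and write $\ad(x)(y)=x_{(1)}yS(x_{(2)})$, for $y$ in $\Uc$ or in $\End(V)$. Since $B$ is a right coideal and $by=\ad(b_{(1)})(y)\,b_{(2)}$, an element $y$ commutes with $B$ if and only if $\ad(b)(y)=\varepsilon(b)y$ for all $b\in B$. Let $F_l(\Uc)$ be the $\ad$-finite part of $\Uc$. Let $\mathcal A$ be the span of the matrix coefficients of $\Oint$, with the action $(x\cdot a)(y)=a(S(x_{(1)})yx_{(2)})$. As in \cite{Kol20}, we quote two results.
\begin{enumerate}
\item[(a)] The map $a\mapsto(\id\ot a)(\Rm_{21}^{-1}\Rm^{-1})$ is an isomorphism of $\Uc$-modules $\mathcal A\to F_l(\Uc)$. See \cite{JL94,Cal93} and \cite[Proposition 1.7]{KS09}.
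\item[(b)] One has $Z(B)\subseteq F_l(\Uc)$. See \cite[Theorem 1.2]{Let08}.
\end{enumerate}

For $\phi\in\End(V)$ put $\tr_q(\phi)=\tr(\phi K_{-2\rho})$, where $\rho$ is the half sum of the positive roots. Then $\tr_q(x\phi)=\tr_q(\phi S^2(x))$ for $x\in\Uc$. Define
\[
\Km[\phi]=\Rm_{21}(1\ot\phi)\Rm\in\Uc\ot\End(V),\qquad z(\phi)=(\id\ot\tr_q)(\Km[\phi])\in\Uc.
\]

\begin{lem}\label{lem:z}
The map $z$ commutes with the adjoint action of $\Uc$. It induces an isomorphism $\bigoplus_{\lambda\in P^+}Z_\lambda\to Z(B)$, where
\[
Z_\lambda=\{\phi\in\End_B(V(\lambda))\mid\Km[\phi]\in B\ot\End(V(\lambda))\}.
\]
\end{lem}
\begin{proof}
Put $a_\phi(x)=\tr_q(\phi S(x))$. The map $\phi\mapsto a_\phi$ is $\Uc$-linear and identifies $\bigoplus_\lambda\End(V(\lambda))$ with $\mathcal A$. Write $\Rm=r'\ot r''=\tilde r'\ot\tilde r''$, suppressing summation. As $\Rm^{-1}=S(r')\ot r''=r'\ot S^{-1}(r'')$, we get
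\[
z(\phi)=r''\tilde r'\,\tr_q\big(\phi\,\tilde r''S^2(r')\big)=(\id\ot a_\phi)(\Rm_{21}^{-1}\Rm^{-1}).
\]
By (a), the map $z$ is $\Uc$-linear and identifies $\bigoplus_\lambda\End(V(\lambda))$ with $F_l(\Uc)$. In particular, for $\phi$ in this direct sum, $z(\phi)$ commutes with $B$ if and only if $\phi$ does.

By \eqref{eq:R} we have $(\Delta\ot\id)(\Km[\phi])=\Rm_{32}\Km[\phi]_{13}\Rm_{23}$. Applying $\tr_q$ to the third leg gives $\Delta(z(\phi))=(\id\ot z)(\Km[\phi])$. Since $z$ is injective and $B$ is a right coideal, $z(\phi)$ lies in $B$ if and only if the first leg of $\Km[\phi]$ does. Now use (b).
\end{proof}

\subsection{A basis of the center}
Choose words $J$ such that the $F_J$ form a basis of $U^-$. By Theorem \ref{thm:rel}, the corresponding $B_J$ span $B$ as a left $\cH$-module. By \eqref{eq:BF} we have $B_J\in F_J+\sum_{|J'|<|J|}U^+\Uc^0F_{J'}$. So the triangular decomposition gives
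\begin{equation}\label{eq:BcapU}
B\cap U^+\Uc^0=\cH.
\end{equation}

\begin{prop}\label{prop:bound}
One has $\dim Z_\lambda\le1$, and $Z_\lambda=0$ unless $\sigma(\lambda)=\lambda$.
\end{prop}
\begin{proof}
Let $v$ be a highest weight vector of $V=V(\lambda)$, and let $0\ne f\in V^*$ be supported on $V_{w_0\lambda}$. The functionals $f\circ F_J$ span $V^*$, and by \eqref{eq:BF} so do the $f\circ B_J$. Hence $\phi\in Z_\lambda$ is determined by $h=f\circ\phi$. Assume that $h\ne0$. As $f\circ E_i=0$ for all $i$, we have
\[
(\id\ot f)\big(\Km[\phi](1\ot v)\big)=\sum_{\beta,k}h(f_{\beta,k}v)\,K_{-w_0\lambda}\,e_{\beta,k}\,K_{-\lambda}.
\]
By \eqref{eq:BcapU} this element lies in $\cH$. Therefore $\lambda+w_0\lambda\in P^\Theta$, and $h$ is supported on $\bigoplus_{\beta\in Q_X^+}V_{\lambda-\beta}$, which is the simple $U_q(\gfrak_X)$-module generated by $v$. Moreover $h\circ E_j=f\circ E_j\circ\phi=0$ for $j\in X$. So $h$ is supported on the line $V_{w_X\lambda}$, and $\dim Z_\lambda\le1$.

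As $\lambda-w_X\lambda\in Q_X^+$, the weight $w_X\lambda+w_0\lambda$ is fixed by $\Theta$. As $\phi$ commutes with $K_\mu$ for all $\mu\in P^\Theta$, the weight $w_X\lambda-w_0\lambda$ is orthogonal to $P^\Theta$, so $\Theta$ changes its sign. Adding the two relations gives $\Theta w_X\lambda=w_0\lambda$, that is, $\tau\lambda=\tau_0\lambda$.
\end{proof}

If $\sigma(\lambda)=\lambda$, let $V(\lambda)_+\in\Os$ be the module $V(\lambda)$ with $\sigma$ fixing the highest weight vectors. For $V\in\Os$ let $\tr_{V,q}$ be the matrix coefficient given by $\tr_q$ on $V$. Then $\tr_{V,q}\tr_{W,q}=\tr_{V\ot W,q}$. By the Peter-Weyl decomposition and Schur's lemma, the span $\Ainv$ of the $\tr_{V,q}$ is the algebra of all $\ad$-invariant matrix coefficients of $\Os$. The ribbon element $\rib$ acts on $V(\lambda)$ by $q^{(\lambda,\lambda+2\rho)}$ and satisfies $\Delta(\rib)=(\Rm_{21}\Rm)^{-1}(\rib\ot\rib)$, see \cite{Dri90}. Put $\widetilde\Km=(1\ot\rib)\Km$.

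\begin{thm}\label{thm:center}
The map $a\mapsto(\id\ot a)(\widetilde\Km)$ is a surjective algebra homomorphism $\Ainv\to Z(B)$. The images of the $\tr_{V(\lambda)_+,q}$ for $\lambda\in P^+$ with $\sigma(\lambda)=\lambda$ form a basis of $Z(B)$.
\end{thm}
\begin{proof}
The image of $\tr_{V,q}$ is $b_V=z(\rib\cK_V)$. It lies in $B$ by Theorem \ref{thm:K}, and it commutes with $B$ by Lemma \ref{lem:z}. For $V=V(\lambda)_+$, the operator $\rib\cK_V$ is a nonzero element of $Z_\lambda$. So Lemma \ref{lem:z} and Proposition \ref{prop:bound} give the statement about the basis, and with it surjectivity.

By (K2) and (K3) we have
\[
\widetilde\Km_{V\ot W}=\Rm_{23}^{-1}\,(\widetilde\Km_W)_{13}\,\Rm_{23}\,(\widetilde\Km_V)_{12}.
\]
For $\phi\in\End(W)$, relation \eqref{eq:R} gives $\Rm^{-1}(1\ot\phi)\Rm=r'\ot S^{-1}(r''_{(2)})\,\phi\,r''_{(1)}$, and $\id\ot\tr_q$ maps this element to $\tr_q(\phi)1$. Applying $\tr_q$ to the third leg of $\widetilde\Km_{V\ot W}$ and then to the second, we obtain $b_{V\ot W}=b_Wb_V=b_Vb_W$.
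\end{proof}

\end{document}
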